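# A short proof of the Wei–Yu transfer principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transfer principle of Wei and Yu counts the ideal classes with a given unit group for a hereditary order in a definite central simple algebra over a global function field. We give a short proof in full generality by counting, in two ways, the ideals stable under a finite subfield of the algebra. Locally these ideals are classified by the Krull–Schmidt theorem and one formula for homomorphism groups. The proof uses no induction on subfields and no classification of embeddings or flags.

## 1. The theorem

Let $K$ be a global function field with constant field $\mathbb F_q$. Fix a place $\infty$, and let $A$ be the ring of functions regular outside $\infty$. Let $D$ be a central simple $K$-algebra of degree $n$ that is *definite*, meaning that $D_\infty$ is a division algebra. A place as a subscript denotes completion, and a hat denotes finite adèles. **Unadorned tensor products are over $\mathbb F_q$.**

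For an $A$-order $R\subset D$, let $X(R)\cong\widehat D^\times/\widehat R^\times$ be the set of locally free right $R$-ideals. These are the $A$-lattices $I\subset D$ such that, at each finite place $v$, we have $I_v=g_vR_v$ for some $g_v\in D_v^\times$. The ideal classes are the orbits of $D^\times$ acting by left multiplication. The stabilizer of $I$ is the unit group of its left order. Put

$$h_u(D/K,R)=\#\{\text{orbits whose stabilizers have order } q^u-1\}.$$

We shall see that such a stabilizer is isomorphic to $\mathbb F_{q^u}^\times$.

**Hereditary orders.** Let $\Delta$ be a central division algebra over a local field, with maximal order $\mathcal O$ and maximal ideal $\mathfrak p$. For $f=(f_1,\dots,f_r)\in\mathbb Z_{\ge0}^r$, let $H(f,\mathcal O)$ be the ring of block matrices whose $(a,b)$ block has size $f_a\times f_b$ and entries in

$$\mathfrak p^{\lceil (a-b)/r\rceil}=\begin{cases}\mathcal O&\text{if }a\le b,\\ \mathfrak p&\text{if }a>b.\end{cases}$$

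The hereditary orders of $\mathrm{Mat}_m(\Delta)$ are the conjugates of the rings $H(f,\mathcal O)$ with $\sum f_a=m$. One calls $f$ the *invariant* of the order. Deleting zero entries of $f$ does not change the ring. A global order is hereditary exactly when all its completions are [Re, §§39–40].

**The data.** Fix a hereditary $A$-order $R\subset D$ and a finite field $k$ with $\mathbb F_q\subset k\subset D$. Put

$$s=[k:\mathbb F_q],\qquad L=kK=k\otimes K,\qquad B=k\otimes A,$$

and let $C$ be the centralizer of $k$ in $D$. The field $L$ has constant field $k$, the ring $B$ is the integral closure of $A$ in $L$, and $C$ is central simple over $L$. Since $C\otimes_KK_\infty\subset D_\infty$, the field $L$ has a single place above $\infty$, and $C$ is definite.

At a finite place $v$ of $K$, choose coordinates so that

$$D_v=\mathrm{Mat}_m(\Delta),\qquad R_v=H(f,\mathcal O),\qquad f=(f_1,\dots,f_r),\quad f_i>0,$$

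and put

$$d=n/m,\qquad \ell=\gcd(s,\deg v),\qquad t=\gcd(s/\ell,d),\qquad c=s/(\ell t).$$

All of these depend on $v$. There are $\ell$ places $w$ of $L$ above $v$. Let $\Omega_v$ be the set of arrays of non-negative integers $x=(x_{w,a})$, indexed by $w\mid v$ and $1\le a\le rt$, such that

$$c\sum_{a}x_{w,a}=\frac m\ell\qquad\text{for every } w\mid v,\tag{1}$$

$$c\sum_{w\mid v}\ \sum_{a\equiv i\ (\mathrm{mod}\ r)}x_{w,a}=f_i\qquad\text{for }1\le i\le r.\tag{2}$$

For almost all $v$ we have $d=r=1$, and then $\Omega_v$ has exactly one element. So $\Omega=\prod_{v\ne\infty}\Omega_v$ is finite. For $x\in\Omega$, let $R_x$ be any hereditary $B$-order in $C$ with invariant $x_w=(x_{w,1},\dots,x_{w,rt})$ at every finite place $w$. The proof will show that such an order exists.

**Theorem 1** (Wei–Yu [WY, Theorem 1.1]). *For every positive multiple $u$ of $s$,*

$$s\cdot h_u(D/K,R)=\sum_{x\in\Omega}h_{u/s}(C/L,R_x).$$

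In the notation of [WY], $u=s'$, $C=D'_s$ and $x_{w,\,i+r(j-1)}=f_{w,(i,j)}$. Thus $x_w$ is their vector $\vec f_{w,*}$, with its entries in the same order.

### Previous work

Class number formulas were obtained by Eichler for quaternion algebras [Ei], and by Denert and Van Geel in prime degree over a polynomial ring [DG]. Gekeler [Ge] discovered the transfer principle for maximal orders in algebras of Drinfeld type, using supersingular Drinfeld modules.

The general theorem is due to Wei and Yu, and theirs is the only proof of it that I know. It has three stages, numbered here as in the arXiv version.

1. They count optimal embeddings by adelic double cosets (§3).
2. They identify local embeddings with flags of bimodules and reduce to the case of a field. They then convert each flag into a longer lattice chain, using an explicit matrix presentation of a base-changed cyclic algebra (§7).
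3. These two stages give the identity summed over $u$. They separate its terms by induction through intermediate constant fields, using a compatibility of the sets $\Omega$ in towers (§4.3).

The local problem has also been studied in $p$-adic representation theory. For a field normalizing a hereditary order, Broussous and Grabitz [BG] classify embedding types by integer matrices. Broussous and Lemaire [BL] describe the building of the centralizer. Skodlerack [Sk] relates the two descriptions.

### What is new

The contribution is the proof, which simplifies the known argument in two ways.

* Locally, we decompose the ideal itself as a module over $k\otimes R_v$. The numbers $x_{w,a}$ are its Krull–Schmidt multiplicities. A single formula, (5) below, distinguishes the summands and gives the order in the centralizer, for all $w\mid v$ at once. This replaces stage 2.
* Globally, the comparison of ideal classes preserves stabilizers, so each $u$ is treated directly. This removes stage 3.

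Several ingredients are borrowed. Grouping by local type is Eichler's method, and the factor $s$ arises as in [WY, §3.2]. Splitting by idempotents that a uniformizer permutes appears in [BL], and the resulting rounding of exponents appears in [Sk]. Tensor products of hereditary orders were studied by Janusz [Ja]. No result from these papers is assumed.

Besides the description of hereditary orders above, we use the Skolem–Noether and Wedderburn theorems, the local–global correspondence for lattices, and two further textbook facts.

* **Hasse's description of $\Delta$** [Re, §14]. Regard the residue field $\mathbb F_v$ as a subfield of $K_v$. There are a finite field $E\subset\mathcal O$ of degree $d$ over $\mathbb F_v$ and a uniformizer $\Pi$ such that conjugation by $\Pi$ induces a generator of $\mathrm{Gal}(E/\mathbb F_v)$. Moreover $\mathcal O=E[[\Pi]]$ and $\Delta=E((\Pi))$, as rings of skew series.
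* **Krull–Schmidt** [CR, (6.12)]. Over an algebra that is module-finite over a complete discrete valuation ring, every finitely generated module is a finite direct sum of indecomposables. The summands are unique up to order and isomorphism.

## 2. The local lemma

Fix a finite place $v$. Let $Y_v$ be the set of ideals $I=gR_v$, with $g\in D_v^\times$, such that $kI\subset I$. The unit group of $C_v=\prod_{w\mid v}C_w$ acts on $Y_v$ by left multiplication.

**Lemma 2.** *The $C_v^\times$-orbits on $Y_v$ are in bijection with $\Omega_v$. If $I$ lies in the orbit labelled $x$, then $\{\gamma\in C_v:\gamma I\subset I\}$ is a product of hereditary orders in the algebras $C_w$, with invariants $x_w$.*

*Proof.* Put $\Lambda=k\otimes R_v$. Make $D_v$ a right $k\otimes D_v$-module by $y\cdot(\lambda\otimes z)=\lambda yz$. Its endomorphism ring is $C_v$, acting on the left. So the orbits are the isomorphism classes of right $\Lambda$-lattices $I$ such that

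* **(a)** $I\otimes_{A_v}K_v\cong D_v$ as a $k\otimes D_v$-module;
* **(b)** $I\cong R_v$ as an $R_v$-module.

The order in the statement is $\mathrm{End}_\Lambda(I)$.

*Step 1: the rows of $R_v$.* Splitting $R_v$ into its rows gives $R_v\cong\bigoplus_{i=1}^rM_i^{f_i}$, where $M_i\subset\Delta^m$ is the row module in the $i$-th block. Extend the indexing to $\mathbb Z$ by $M_{a+r}=\Pi M_a$. The sequence $(M_a)$ is strictly decreasing.

Every $R_v$-homomorphism between two of these modules is left multiplication by an element of $\mathrm{End}_{D_v}(\Delta^m)=\Delta$. An element of $\Pi^j\mathcal O^\times$ maps $M_b$ onto $M_{b+rj}$, which lies in $M_a$ exactly when $b+rj\ge a$. Hence

$$\mathrm{Hom}_{R_v}(M_b,M_a)=\mathfrak p^{\lceil (a-b)/r\rceil}.\tag{3}$$

In particular, $M_1,\dots,M_r$ are indecomposable, since their endomorphism rings equal $\mathcal O$. They are pairwise non-isomorphic, since for distinct $a,b\in\{1,\dots,r\}$ every composite $M_a\to M_b\to M_a$ lies in $\mathfrak p$.

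*Step 2: extending scalars to $k$.* The decomposition $k\otimes K_v=\prod_wL_w$ restricts to $k\otimes\mathbb F_v=\prod_w\mathbb F_w$, where $[\mathbb F_w:\mathbb F_v]=s/\ell$. Thus

$$k\otimes E=\prod_{w\mid v}\mathbb F_w\otimes_{\mathbb F_v}E.$$

The $w$-th factor is a product of $t$ fields, each of degree $c$ over $E$. Conjugation by $\Pi$ permutes these fields in a single cycle, because its fixed ring $\mathbb F_w$ is a field. Choose one of them, $E_w$, and let $e_w$ be its identity element. Then $\Pi^t$ commutes with $e_w$, and

$$1=\sum_{w\mid v}\sum_{j=0}^{t-1}\Pi^{-j}e_w\Pi^j\tag{4}$$

is a sum of orthogonal idempotents. So $e_w\Pi^je_{w'}$ equals $e_w\Pi^j$ if $w=w'$ and $t\mid j$, and is zero otherwise.

Applying this term by term in $k\otimes\Delta=(k\otimes E)((\Pi))$ gives

$$e_w(k\otimes\Delta)e_w=E_w((\Pi^t)).$$

This is a division ring, being a skew Laurent series ring over a field. Its centre is $L_w$, since it is a corner of the central simple algebra $L_w\otimes_{K_v}\Delta$. Its maximal order is the valuation ring $\mathcal O_w=E_w[[\Pi^t]]$, with maximal ideal $\mathfrak p_w=\Pi^t\mathcal O_w$. The same computation gives $e_w(k\otimes\mathfrak p^j)e_w=\mathfrak p_w^{\lceil j/t\rceil}$ for every integer $j$.

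For $w\mid v$ and $1\le a\le rt$, define the $\Lambda$-lattice

$$P_{w,a}=e_w(k\otimes M_a)=E_w\otimes_EM_a.$$

Tensor (3) with $k$ and multiply by $e_w$ on the left and $e_{w'}$ on the right. Since $\lceil\lceil \xi\rceil/t\rceil=\lceil \xi/t\rceil$ for real $\xi$, we get

$$\mathrm{Hom}_\Lambda(P_{w',b},P_{w,a})=\begin{cases}\mathfrak p_w^{\lceil (a-b)/(rt)\rceil}&\text{if }w=w',\\[2pt]0&\text{if }w\ne w'.\end{cases}\tag{5}$$

Composition is multiplication in $k\otimes\Delta$. As in Step 1, the $P_{w,a}$ are therefore indecomposable and pairwise non-isomorphic. For any array $x$ of non-negative integers, put $P(x)=\bigoplus_{w,a}P_{w,a}^{\,x_{w,a}}$. Read block by block, (5) says that

$$\mathrm{End}_\Lambda(P(x))=\prod_{w\mid v}H(x_w,\mathcal O_w).\tag{6}$$

*Step 3: a lattice $I$ satisfying* (b) *is isomorphic to a unique $P(x)$.* We use Maschke's averaging argument. Let $\Lambda$ act on $k\otimes I$, with $k$ acting on the first factor and $R_v$ on the second. Since $\#k^\times=-1$ in $\mathbb F_q$, the multiplication map $k\otimes I\to I$ has the $\Lambda$-linear section

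$$y\longmapsto-\sum_{\lambda\in k^\times}\lambda\otimes\lambda^{-1}y.$$

So $I$ is a direct summand of $k\otimes I\cong\bigoplus_i(k\otimes M_i)^{f_i}$. By (4),

$$k\otimes M_i=\bigoplus_{w\mid v}\bigoplus_{j=0}^{t-1}\Pi^{-j}P_{w,\,i+rj}\cong\bigoplus_{w\mid v}\bigoplus_{j=0}^{t-1}P_{w,\,i+rj}.$$

The claim follows from Krull–Schmidt.

*Step 4: which $x$ occur.* As an $R_v$-module, $P_{w,a}\cong M_a^c$, and $M_a\cong M_i$ when $a\equiv i\pmod r$. By Step 1 and Krull–Schmidt, $P(x)$ satisfies (b) if and only if (2) holds.

The algebra $k\otimes D_v=\prod_wL_w\otimes_{K_v}D_v$ is a product of simple algebras. A finitely generated module over it is therefore determined by the lengths over $D_v$ of its $w$-components. For $P(x)\otimes_{A_v}K_v$ these lengths are $c\sum_ax_{w,a}$.

The module $D_v$ has length $m$ over $D_v$. It is free over $\prod_wL_w$, because $D$ is an $L$-vector space. So its $\ell$ components have the same $K_v$-dimension, and each has length $m/\ell$. Hence $P(x)$ satisfies (a) if and only if (1) holds.

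The orbits thus correspond to the elements of $\Omega_v$, and (6) gives their orders. ∎

## 3. Proof of Theorem 1

Let $Y=\{I\in X(R):kI\subset I\}$. Let $N$ be the number of $C^\times$-orbits on $Y$ whose stabilizers have order $q^u-1$. We show that both sides of the theorem equal $N$.

**The left side.** For $I\in X(R)$, let $\mathbb F_I$ be the intersection of the left order of $I$ with the valuation ring of $D_\infty$. This ring is discrete and compact, hence finite. It has no zero divisors, so it is a field containing $\mathbb F_q$. Units of the left order have reduced norm in $A^\times=\mathbb F_q^\times$, so they lie in that valuation ring. Thus the stabilizer of $I$ in $D^\times$ is $\mathbb F_I^\times$.

It follows that $I\in Y$ if and only if $k\subset\mathbb F_I$. In that case $\mathbb F_I\subset C$, because $\mathbb F_I$ is commutative. So *members of $Y$ have the same stabilizer in $C^\times$ as in $D^\times$.*

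Now take any $I\in X(R)$ with $\#\mathbb F_I=q^u$, and put

$$T=\{g\in D^\times:gI\in Y\}=\{g\in D^\times:g^{-1}kg\subset\mathbb F_I\}.$$

The $C^\times$-orbits on $Y$ that lie in the class of $I$ correspond to $C^\times\backslash T/\mathbb F_I^\times$. By Skolem–Noether applied to $L$, the map $g\mapsto(\lambda\mapsto g^{-1}\lambda g)$ identifies $C^\times\backslash T$ with the set of $\mathbb F_q$-embeddings $k\to\mathbb F_I$. There are $s$ such embeddings, since $s\mid u$. The group $\mathbb F_I^\times$ acts on them by conjugation, hence trivially. So each such class contributes exactly $s$ orbits, and

$$N=s\cdot h_u(D/K,R).$$

**The right side.** A member of $Y$ is the same as a family $(I_v)\in\prod_vY_v$ with $I_v=R_v$ for almost all $v$. For almost all $v$, we have $R_v\in Y_v$ and $\#\Omega_v=1$. By Lemma 2, the $\widehat C^\times$-orbits on $Y$ are therefore indexed by $\Omega$.

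Let $J$ lie in the orbit labelled $x$, and put $S=\{\gamma\in C:\gamma J\subset J\}$. By Lemma 2, $S$ is a hereditary $B$-order with invariants $x_w$. The orbit of $J$ is $\widehat C^\times/\widehat S^\times$. Any order $R_x$ with these invariants is everywhere locally conjugate to $S$. So this orbit is isomorphic to $\widehat C^\times/\widehat R_x^\times\cong X(R_x)$, and

$$Y\cong\coprod_{x\in\Omega}X(R_x)\qquad\text{as }C^\times\text{-sets}.\tag{7}$$

Counting the orbits whose stabilizers have order $q^u-1=(q^s)^{u/s}-1$ gives

$$N=\sum_{x\in\Omega}h_{u/s}(C/L,R_x).\qquad∎$$

## 4. The two companion theorems

We also deduce the other two theorems stated in the introduction of [WY].

An *optimal embedding* of $B$ into an order $R'\subset D$ is a $K$-embedding $\varphi:L\to D$ with $\varphi(L)\cap R'=\varphi(B)$. Since $B$ is the maximal order of $L$, this condition just says that $\varphi(k)\subset R'$.

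**Corollary 3** ([WY, Theorem 1.3]). *The ring $B$ embeds optimally into some hereditary order with the same invariants as $R$ if and only if, at every finite place, $c$ divides every $f_i$.*

*Proof.* The orders in question are those locally conjugate to $R$, that is, the left orders of members of $X(R)$. By Skolem–Noether, an embedding exists exactly when $Y\ne\emptyset$. By (7), this means that every $\Omega_v$ is non-empty. Necessity now follows from (2).

For the converse, recall from Step 4 that $m/\ell$ is an integer. Since $s\mid n$, the integer $c$ divides $(m/\ell)(d/t)$. It is prime to $d/t$, so it divides $m/\ell$.

Partition a set of size $m/c$ in two ways: into $\ell$ parts $U_w$ of equal size, and into $r$ parts $V_i$ of sizes $f_i/c$. Put $x_{w,a}=\#(U_w\cap V_a)$ for $a\le r$, and $x_{w,a}=0$ for $a>r$. Then $x\in\Omega_v$. ∎

The *mass* of an order is the sum of $1/\#(\text{stabilizer})$ over its ideal classes. All maximal $B$-orders of $C$ are locally conjugate, so they have a common mass, denoted $\mathrm{Mass}(C/L)$. At each finite place $v$, put

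$$Q=\#E_w=q^{cd\deg v},\qquad m'=\frac m{c\ell},\qquad [j]=\prod_{i=1}^j(Q^i-1),$$

$$\Theta_v=\sum_{x\in\Omega_v}\ \prod_{w\mid v}\frac{[m']}{\prod_a[x_{w,a}]}.$$

**Corollary 4** ([WY, Theorem 1.2]). *We have*

$$s\sum_{u:\ s\mid u}\frac{h_u(D/K,R)}{q^u-1}=\mathrm{Mass}(C/L)\prod_{v\neq\infty}\Theta_v.$$

*Proof.* By Theorem 1, the left side is $\sum_{x\in\Omega}\mathrm{Mass}(R_x)$. Enlarge each completion $H(x_w,\mathcal O_w)$ of $R_x$ to $\mathrm{Mat}_{m'}(\mathcal O_w)$. This gives a maximal order $S\supset R_x$. The $C^\times$-equivariant map $X(R_x)\to X(S)$ has fibres of size $[\widehat S^\times:\widehat R_x^\times]$. By the orbit–stabilizer formula,

$$\mathrm{Mass}(R_x)=[\widehat S^\times:\widehat R_x^\times]\cdot\mathrm{Mass}(C/L).$$

The factor of this index at $w$ is the index in $\mathrm{GL}_{m'}(E_w)$ of the block triangular subgroup of type $x_w$. That index is $[m']/\prod_a[x_{w,a}]$. Summing over $\Omega=\prod_v\Omega_v$ gives the formula. ∎

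In [WY] the sum is restricted to $u\mid s_0$, where $s_0$ denotes the common degree over $\mathbb F_q$ of the maximal finite subfields of $D$. The remaining terms vanish, because every $\mathbb F_I$ lies in such a subfield.
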